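\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rR}{\mathbb{R}}
\newcommand{\rZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vct}[1]{\boldsymbol{#1}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the steady-state Halfin--Whitt limit\\
for lattice service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik and Mom\v{c}ilovi\'c studied the GI/GI/$n$ queue in the
Halfin--Whitt regime with service times that take finitely many integer
values. They proved that its scaled steady state converges to the unique
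stationary law of a Markov chain with Gaussian input, and that the limiting
queue length has critical exponent $2\beta/(c_a^2+c_s^2)$. We give a short,
self-contained proof under the same assumptions. A change of variables turns
the queue length recursion into the equation of an optimal stopping problem,
and one comparison argument for this equation gives tightness, uniqueness and
the exponent. We also show that the moment generating function is infinite at
the critical exponent, and that the same exponent is critical before the
limit, as Gamarnik and Mom\v{c}ilovi\'c conjectured.
\end{abstract}

\section{Introduction}

A queue with $n$ servers is in the Halfin--Whitt, or QED, regime when its
spare capacity is about $\beta\sqrt n$ servers. Halfin and Whitt~\cite{HW81}
found the limit of the scaled stationary queue length for exponential service
times. For deterministic service times, Jelenkovi\'c, Mandelbaum and
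Mom\v{c}ilovi\'c~\cite{JMM04} expressed the limit through the maximum of a
Gaussian random walk. Gamarnik and Mom\v{c}ilovi\'c~\cite{GM08} then treated
lattice service times with finite support. They proved convergence of the
stationary distributions and identified the exponential decay rate of the
limit.

Later work on general service times recovers parts of their result. Gamarnik
and Goldberg~\cite{GG13} proved tightness and the upper bound on the tail under
$2+\epsilon$ moment assumptions. Their matching lower bound is for Poisson
arrivals, and their method does not give uniqueness of the limit. Goldberg and
Li weakened the moment assumptions for tightness~\cite{GL17a} and obtained
explicit bounds~\cite{GL17b}. Aghajani and Ramanan~\cite{AR20} proved
convergence for service times with a smooth density, and
Puhalskii~\cite{Puh25} studied stationary moderate deviations for continuous
service distributions; both exclude the lattice case. To our knowledge, the
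proof in~\cite{GM08} has remained the only proof of the full statement.

That proof uses a quadratic Lyapunov function for tightness, a Harris
minorization for uniqueness, and a geometric Lyapunov function for the
exponent. It also needs estimates on the unbounded set where the drift
conditions fail, and an argument that transfers the exponent from the Lyapunov
function to the queue length. In this paper we replace all of these by one
observation. There is an explicit process $X_m$, a sum of inputs with negative
drift plus a stationary correction, such that the scaled queue length
$\hat Q_t$ satisfies
\[
R_m=X_m\vee\sum_k p_kR_{m+k},\qquad\text{where } R_m=\hat Q_{-m}+X_m
\]
and $p_k$ is the probability that a service lasts $k$ units. If $R'$ is any
solution of the same equation, backward induction shows that
\[
R_0\le(1-\epsilon)R'_0+\epsilon\sup_m X_m,\qquad 0<\epsilon\le1 .
\]
Taking $\epsilon=1$ gives tightness and the upper bound on the tail. Letting
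$\epsilon\downarrow0$ gives uniqueness. Dropping the maximum from the equation
gives the lower bound on the tail.

Several ingredients are not new. The recursions of Sections~\ref{sec:embedded}
and~\ref{sec:number}, which we derive again, come from~\cite{GM08}, as does the
usual scheme of tightness, identification of limit points and uniqueness. The
scalar recursion is a discrete form of Reed's equation~\cite[(1.1)]{Ree09},
and Reed also inverts its linear part by renewal
theory~\cite[Corollary~5.2]{Ree09}. Looking backward in time for a minimal
solution goes back to Loynes~\cite{Loy62}. The closest precedents for our upper
and lower bounds are Theorems~3 and~4 of~\cite{GG13}, which are proved by
coupling with modified queues. Lemma~\ref{lem:free} uses the Beveridge--Nelson
decomposition of a linear process~\cite{PS92}. The equation for $R$ is the
Bellman equation of optimal stopping~\cite{Shi78}, and perturbing a
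supersolution before comparing is a standard device, see e.g.~\cite{CIL92}. No
result from these works is assumed below.

We follow the notation of~\cite{GM08} where possible. Vectors are rows,
$\|\cdot\|$ is the $\ell^1$ norm, $\vct K=(1,\ldots,K)$, and
$\cT(x_1,\ldots,x_K)=(x_2,\ldots,x_K,0)$. We write $x\vee y=\max\{x,y\}$,
$x^+=x\vee0$, and $\Rightarrow$ for weak convergence.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} states the
theorems. Section~\ref{sec:prelim} leads up to the comparison argument, from
which the theorems are deduced in Sections~\ref{sec:thm1}--\ref{sec:thm3}.

\section{Model}\label{sec:model}

\subsection{Queueing system description}

The $n$th system has $n$ identical servers, which take customers in order of
arrival and never idle while a customer waits.

\smallskip
{\em Service times.} These are i.i.d.\ copies of a random variable
$S\in\{1,\ldots,K\}$, independent of the arrivals. The law $p_k=\pr[S=k]$ is
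the same for all $n$, and the time unit is chosen so that
$\gcd\{k:p_k>0\}=1$. Let $\vct p=(p_1,\ldots,p_K)$, and let $\tilde{\vct p}$
have entries $\tilde p_k=\pr[S\ge k]$. Put $\mu=1/\E S$,
$\sigma_s^2=\operatorname{Var}S$ and $c_s=\mu\sigma_s$.

\smallskip
{\em Arrival times.} Arrivals form a stationary renewal process of rate
$\lambda_n$, whose interarrival times have a coefficient of variation tending
to $c_a\in[0,\infty)$. We assume $c_a^2+c_s^2>0$. Let $A^n_t$ count the
arrivals in $(t-1,t]$, and let $a^n_t$ be the time elapsed at $t$ since the
last arrival. Write $\pr_a$ and $\E_a$ for conditioning on $a^n_0=a$, and put
$\bar A^n=(A^n_1-\lambda_n)/\sqrt{\lambda_n}$. The assumptions of~\cite{GM08}
are that, as $n\to\infty$,
\begin{gather}
\sup_a\big|\pr_a[\bar A^n\le x]-F(x)\big|\to0, \label{eq:A0}\\
\sup_a\E_a\bar A^n\to0,\qquad
\limsup_{n\to\infty}\,\sup_a\E_a(\bar A^n)^2<\infty, \label{eq:A12}
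\end{gather}
where $F$ is the $N(0,c_a^2)$ distribution function and $x$ is any of its
continuity points.

\smallskip
{\em Quantities of interest.} At time $t$, let $Q^n_t$ customers be waiting,
and let $L^n_{t,k}$ customers be in service with residual time in $(k-1,k]$.
Let $N^n_t$ services begin in $(t-1,t]$, and let $J^n_{t,k}$ of them have
length $k$. The corresponding vectors are $\vct L^n_t$ and $\vct J^n_t$. As
in~\cite{GM08}, each system is assumed to have a unique steady state. We work
with its stationary version on the whole time axis, observed at $t\in\rZ$. A
service time is sampled when the service begins, and $\cF^n_t$ denotes the
history up to time $t$.

\subsection{QED regime and scaling}

The regime is defined by
\[
\beta_n=(n-\lambda_n/\mu)/\sqrt n\to\beta>0 .
\]
In particular $\lambda_n/n\to\mu$. The scaled variables are
\[
\hat Q^n_t=\frac{Q^n_t}{\sqrt n},\qquad
\hat{\vct L}^n_t=\frac{\vct L^n_t-\lambda_n\tilde{\vct p}}{\sqrt n},\qquad
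\hat A^n_t=\frac{A^n_t-\lambda_n}{\sqrt n},\qquad
\hat{\vct J}^n_t=\frac{\vct J^n_t-N^n_t\vct p}{\sqrt n},
\]
and $\pi_n$ denotes the law of $(\hat Q^n_0,\hat{\vct L}^n_0)$.

\section{Main results}\label{sec:main}

The input of the limiting chain consists of independent variables
$\hat A_t\sim N(0,\mu c_a^2)$ and $\hat{\vct J}_t\sim N(\vct 0,\mu\Sigma)$,
where $\Sigma=\operatorname{diag}(\vct p)-\vct p^T\vct p$. The coordinates of
$\hat{\vct J}_t$, like those of $\hat{\vct J}^n_t$, sum to zero. The chain is
defined on $\rR^{K+1}$ by
\begin{align}
\hat Q_t&=\Big(\hat Q_{t-1}+\hat A_t+\sum_{k=2}^K\hat L_{t-1,k}-\beta\Big)^+,
\label{eq:Q}\\
\hat{\vct L}_t&=\cT\hat{\vct L}_{t-1}+\hat{\vct J}_t
+(\hat A_t+\hat Q_{t-1}-\hat Q_t)\,\vct p. \label{eq:L}
\end{align}
In~\cite{GM08} the coefficient of $\vct p$ is written as a minimum. The two
forms agree because $\min\{x,y\}=x-(x-y)^+$.

\begin{theorem}\label{thm:conv}
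The chain \eqref{eq:Q}--\eqref{eq:L} has exactly one stationary distribution
$\pi_*$, and $\pi_n\Rightarrow\pi_*$ as $n\to\infty$.
\end{theorem}

\begin{proof}[Outline of the proof]
The stationary queue length is at most $\sup_mX_m$, and it is minimal among
solutions with the same input (Proposition~\ref{prop:comp}). The supremum is
tight in $n$ (Lemma~\ref{lem:max}). Limit points of $\pi_n$ are stationary by
the central limit theorem. Two stationary versions of the chain with a common
input are both minimal, so they are equal.
\end{proof}

Let $(\hat Q,\hat{\vct L})$ have law $\pi_*$, and put
$\theta^*=2\beta/(c_a^2+c_s^2)$.

\begin{theorem}\label{thm:exp}
$\E e^{\theta\hat Q}<\infty$ if and only if $\theta<\theta^*$.
\end{theorem}

\begin{proof}[Outline of the proof]
The queue length lies between $\sup_mX_m$ and an average of
$X_m,\ldots,X_{m+K-1}$, for any $m$ (Proposition~\ref{prop:comp}). Each $X_m$
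and each average is Gaussian, with logarithmic moment generating function
$c\,\theta(\theta-\theta^*)m+O(1)$ for a constant $c>0$.
\end{proof}

\begin{theorem}\label{thm:pre}
Suppose in addition that
\begin{equation}\label{eq:Aexp}
\limsup_{n\to\infty}\,\sup_a\E_ae^{u|\hat A^n_1|}<\infty
\qquad\text{for every }u>0 .
\end{equation}
Then $\limsup_{n\to\infty}\E e^{\theta\hat Q^n_0}<\infty$ if and only if
$\theta<\theta^*$.
\end{theorem}

These statements contain Theorems~1--3 of~\cite{GM08}, numbered as in the arXiv
version. Theorem~2 there leaves out the case $\theta=\theta^*$. Theorem~3 there
has a hypothesis that implies~\eqref{eq:Aexp} and gives finiteness for some
$\theta>0$; the threshold $\theta^*$ is stated as a conjecture.

\section{Preliminary results}\label{sec:prelim}

The first two subsections reduce the dynamics to a scalar recursion. The third
solves the linear part of that recursion, and the fourth compares the queue
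length with the linear solution.

\subsection{Time-embedded process}\label{sec:embedded}

\begin{prop}\label{prop:dyn}
The scaled variables of the $n$th system satisfy \eqref{eq:Q}--\eqref{eq:L}
with $\beta_n$ in place of $\beta$. The law of $A^n_t$ given $\cF^n_{t-1}$
depends only on $a^n_{t-1}$. Given $\cF^n_{t-1}$ and $A^n_t$, the number
$N^n_t\le n$ is determined, and $\vct J^n_t$ is multinomial with parameters
$N^n_t$ and $\vct p$.
\end{prop}

\begin{proof}
A service of length $k\ge1$ that begins in $(t-1,t]$ is still in progress at
time $t$, with residual time in $(k-1,k]$. Hence $N^n_t\le n$, exactly
$L^n_{t-1,1}$ customers leave in $(t-1,t]$, and
\begin{gather*}
Q^n_t=\Big(Q^n_{t-1}+A^n_t+\sum_{k=2}^KL^n_{t-1,k}-n\Big)^+,\\
N^n_t=A^n_t+Q^n_{t-1}-Q^n_t,\qquad
\vct L^n_t=\cT\vct L^n_{t-1}+\vct J^n_t .
\end{gather*}
These scale to \eqref{eq:Q}--\eqref{eq:L}, since
$\tilde{\vct p}=\cT\tilde{\vct p}+\vct p$ and
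$\sum_{k\ge2}\tilde p_k=1/\mu-1$. They also show that $N^n_t$ is a function of
$(Q^n_{t-1},\vct L^n_{t-1},A^n_t)$. The conditional laws now follow from the
renewal property and the independence of newly sampled service times.
\end{proof}

If the limiting chain has a stationary distribution, then the chain started
from it extends, together with its input, to a stationary sequence indexed by
$\rZ$. We refer to any such sequence as the case $n=\infty$, with
$\beta_\infty=\beta$ and with the filtration generated by the input. The rest
of this section applies to finite and infinite $n$ alike, and we omit the
superscript $n$. Define
\[
\hat{\vct Z}_t=\hat{\vct J}_t+\hat A_t\vct p,\qquad
\xi_t=\mu(\vct K\cdot\hat{\vct Z}_t-\beta_n)
=\hat A_t+\mu\vct K\cdot\hat{\vct J}_t-\mu\beta_n .
\]
We have $\E[\hat{\vct J}_t\mid\cF_{t-1}]=\vct 0$ and $\E\hat J_{t,k}^2\le1$, by
Proposition~\ref{prop:dyn} when $n$ is finite. Put $\delta=\mu\beta/3$. In view
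of~\eqref{eq:A12}, there are finite $C$ and $n_0$ such that
\begin{equation}\label{eq:moments}
\E\|\hat{\vct Z}_t\|^2\le C,\qquad \E[\xi_t\mid\cF_{t-1}]\le-2\delta
\qquad\text{for } n_0\le n\le\infty .
\end{equation}
From now on $n$ lies in this range.

\subsection{Number in system}\label{sec:number}

Let $\hat V_t=\sum_{k=1}^K\sum_{i=0}^{k-1}\hat Z_{t-i,k}$.

\begin{lemma}\label{lem:scalar}
For $t\in\rZ$ and $1\le j\le K$,
\begin{align}
\hat L_{t,j}&=\sum_{k=j}^K\Big(\hat Z_{t+j-k,k}
+p_k(\hat Q_{t+j-k-1}-\hat Q_{t+j-k})\Big), \label{eq:unroll}\\
\hat Q_t&=\Big(\hat V_t-\beta_n+\sum_{k=1}^Kp_k\hat Q_{t-k}\Big)^+.
\label{eq:scalar}
\end{align}
\end{lemma}

\begin{proof}
Iterating~\eqref{eq:L} gives~\eqref{eq:unroll}, because $\cT^K=0$. We compute
the scaled number in system, $\hat Y_t=\hat Q_t+\sum_j\hat L_{t,j}$, in two
ways. Summing the coordinates of~\eqref{eq:L} gives
$\hat Y_t=\hat Q_{t-1}+\hat A_t+\sum_{k\ge2}\hat L_{t-1,k}$, so
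$\hat Q_t=(\hat Y_t-\beta_n)^+$ by~\eqref{eq:Q}. When~\eqref{eq:unroll} is
summed over $j$, the differences telescope and
$\hat Y_t=\hat V_t+\sum_kp_k\hat Q_{t-k}$.
\end{proof}

\subsection{Free process}

The next lemma solves~\eqref{eq:scalar} with the positive part removed: the
solution takes the value $-X_m$ at time $-m$.

\begin{lemma}\label{lem:free}
There are constants $h_{j,k}$, depending only on $\vct p$, with
$h=\sum_{j\ge0}\sum_{k=1}^K|h_{j,k}|<\infty$, such that the variables
\[
U_t=\sum_{j,k}h_{j,k}\hat Z_{t-j,k},\qquad
W_m=\sum_{t=-m+1}^{0}\xi_t,\qquad X_m=W_m+U_0-U_{-m}
\]
satisfy $X_0=0$ and
\begin{equation}\label{eq:free}
\sum_{k=1}^Kp_kX_{m+k}-X_m=\hat V_{-m}-\beta_n,\qquad m\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_k(z)=1+z+\cdots+z^{k-1}$ and $d=\sum_kp_kd_k$. Then $d(1)=1/\mu$ and
$(1-z)d(z)=1-\sum_kp_kz^k$. If $|z|\le1$ and $\sum_kp_kz^k=1$, then $z^k=1$
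whenever $p_k>0$, and the gcd condition forces $z=1$. Thus $d$ has no zero in
the closed unit disc. Since $d_k(1)/d(1)=\mu k$, we can write
\[
d_k(z)/d(z)=\mu k+(1-z)h_k(z),
\]
where $h_k$ is rational and has no pole in that disc. Its Taylor coefficients
$h_{j,k}$ are therefore absolutely summable.

Let $B$ be the backward shift, $By_t=y_{t-1}$. By~\eqref{eq:moments} and
Fubini's theorem, absolutely summable power series in $B$ can be applied to
$\hat{\vct Z}$, and they compose by multiplication. Put
\[
\eta_t=\xi_t+U_t-U_{t-1}=\sum_k(d_k/d)(B)\,\hat Z_{t,k}-\mu\beta_n .
\]
Then $X_{m+k}-X_m=d_k(B)\eta_{-m}$. The left side of~\eqref{eq:free} is thus
$d(B)\eta_{-m}=\sum_kd_k(B)\hat Z_{-m,k}-\beta_n$, which is the right side.
\end{proof}

\begin{lemma}\label{lem:max}
Almost surely $X_m\to-\infty$. The laws of $M=\sup_{m\ge0}X_m$, for
$n_0\le n\le\infty$, form a tight family.
\end{lemma}

\begin{proof}
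Let $D_t=\xi_t-\E[\xi_t\mid\cF_{t-1}]$. By~\eqref{eq:moments}, the second
moments of $D_t$ and $U_t$ are bounded uniformly in $n$, and
\[
X_m+2\delta m\le\sum_{t=-m+1}^0D_t+U_0-U_{-m}.
\]
Fix $r\ge1$. For $m\le r$ the sum is a difference of two values of the
martingale $s\mapsto\sum_{t=-r+1}^sD_t$, $-r\le s\le0$. Doob's $L^2$ inequality
and the bound $\max_{m\le r}U_{-m}^2\le\sum_{m\le r}U_{-m}^2$ give
\[
\E\max_{m\le r}\big((X_m+2\delta m)^+\big)^2\le C'r,
\]
with $C'$ independent of $n$ and $r$. Apply Markov's inequality on each block
$2^l\le m<2^{l+1}$. For $x>0$ we get
\[
\pr\Big[\sup_{m\ge0}(X_m+\delta m)>x\Big]
\le\sum_{l\ge0}\frac{C'\,2^{l+1}}{(x+\delta2^l)^2}.
\]
The right side does not depend on $n$ and tends to $0$ as $x\to\infty$. Both
claims follow.
\end{proof}

\subsection{Comparison principle}

\begin{prop}\label{prop:comp}
The following hold almost surely.
\begin{itemize}
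\item[(i)] $\hat Q_0\le M$.
\item[(ii)] $\hat Q_0\le Q'_0$, whenever $\{Q'_t\}$ is a real random sequence
that solves~\eqref{eq:scalar} with the same $\{\hat V_t\}$.
\item[(iii)] For every $m\ge0$ there is a deterministic probability vector
$(w_{m,0},\ldots,w_{m,K-1})$ such that $\hat Q_0\ge\sum_iw_{m,i}X_{m+i}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R_m=\hat Q_{-m}+X_m$, so that $R_0=\hat Q_0$. Add $X_m$ to both sides
of~\eqref{eq:scalar} at $t=-m$ and use~\eqref{eq:free}. The result is
\begin{equation}\label{eq:bellman}
R_m=X_m\vee\sum_kp_kR_{m+k},\qquad m\ge0 .
\end{equation}
The sequence $R'_m=Q'_{-m}+X_m$ solves~\eqref{eq:bellman} as well. Fix
$\epsilon\in(0,1]$ and let $H_m=(1-\epsilon)R'_m+\epsilon M$. Then
\[
H_m\ge X_m\qquad\text{and}\qquad H_m\ge\sum_kp_kH_{m+k},
\]
since both $R'$ and the constant sequence $M$ satisfy these inequalities.
Consequently, if $R_j\le H_j$ for $j=m+1,\ldots,m+K$, then $R_m\le H_m$, and by
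backward induction $R_0\le H_0$. Moreover, $R'_j\ge X_j$ and $M\ge0$ give
$R_j-H_j\le\hat Q_{-j}+\epsilon X_j$. Hence, for every $m$,
\[
\pr[R_0>H_0]\le\sum_{j=m+1}^{m+K}\pr[\hat Q_{-j}+\epsilon X_j>0].
\]
The right side tends to $0$ as $m\to\infty$, because the $\hat Q_{-j}$ have a
common law and $X_j\to-\infty$. Therefore
\[
\hat Q_0\le(1-\epsilon)Q'_0+\epsilon M\qquad\text{almost surely.}
\]
Taking $Q'=\hat Q$ and $\epsilon=1$ proves (i). Letting $\epsilon\downarrow0$
along a sequence proves (ii).

For (iii), we show by induction that $R_0\ge\sum_iw_{m,i}R_{m+i}$ for some
deterministic probability vector. For $m=0$ take $(1,0,\ldots,0)$. To pass from
$m$ to $m+1$, replace $R_m$ by its lower bound $\sum_kp_kR_{m+k}$
from~\eqref{eq:bellman}. The claim follows since $R_j\ge X_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:thm1}

{\em (Part I: tightness.)} By Proposition~\ref{prop:comp}(i) and
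Lemma~\ref{lem:max}, the nonnegative variables $\hat Q^n_0$ are tight. By
\eqref{eq:unroll}, \eqref{eq:moments} and stationarity, so are the vectors
$\hat{\vct L}^n_0$. Thus $\{\pi_n\}$ is tight.

\smallskip\noindent
{\em (Part II: limit points.)} Suppose $\pi_n\Rightarrow\pi$ along a
subsequence. By Part~I,
\[
N^n_1/n=\lambda_n/n+(\hat A^n_1+\hat Q^n_0-\hat Q^n_1)/\sqrt n\to\mu
\]
in probability. Proposition~\ref{prop:dyn} and~\eqref{eq:A0} now give, for
$\vct v\in\rR^K$ and $u\in\rR$,
\begin{align*}
\E\big[e^{i\vct v\cdot\hat{\vct J}^n_1}\,\big|\,\cF^n_0,A^n_1\big]
&=\Big(1-\frac{\vct v\Sigma\vct v^T}{2n}+o(1/n)\Big)^{N^n_1}
\to e^{-\mu\vct v\Sigma\vct v^T/2},\\
\E\big[e^{iu\hat A^n_1}\,\big|\,\cF^n_0\big]&\to e^{-\mu c_a^2u^2/2}.
\end{align*}
Both limits hold in probability, and hence in $L^1$ by boundedness. Using them
in turn in the joint characteristic function, we see that the law of
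$\big((\hat Q^n_0,\hat{\vct L}^n_0),\hat A^n_1,\hat{\vct J}^n_1\big)$ converges
along the subsequence to
$\pi\otimes N(0,\mu c_a^2)\otimes N(\vct 0,\mu\Sigma)$. The update
\eqref{eq:Q}--\eqref{eq:L} is jointly continuous in these variables and
$\beta$. So the law of $(\hat Q^n_1,\hat{\vct L}^n_1)$ converges to the law of
the limiting chain after one step from $\pi$. The former law is $\pi_n$, and
therefore $\pi$ is stationary. In particular, a stationary distribution exists.

\smallskip\noindent
{\em (Part III: uniqueness.)} Take two stationary distributions and the
corresponding stationary sequences on $\rZ$. Their inputs have the same law. We
may thus realize them with a common input, by sampling the input first and then
each sequence from its conditional law. Proposition~\ref{prop:comp}(ii),
applied in both directions and with each $t$ as the time origin, shows that the
two queue length processes coincide. By~\eqref{eq:unroll} the two processes
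$\hat{\vct L}$ coincide too, so the distributions are equal.

The tight sequence $\{\pi_n\}$ therefore has the single limit point $\pi_*$.
\qed

\begin{remark}
The argument does not need $\hat A_t$ to have a density, or two values of $S$
to be coprime. It covers $c_a=0$ and supports such as $\{6,10,15\}$ without
change.
\end{remark}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:thm2}

Take $n=\infty$; we may assume $\theta>0$. The $\xi_t$ are i.i.d.\ Gaussian
with mean $-\mu\beta$ and variance
\[
\sigma^2=\mu c_a^2+\mu^3\vct K\Sigma\vct K^T=\mu(c_a^2+c_s^2)
=2\mu\beta/\theta^* .
\]
Let $G_m$ be any deterministic convex combination of $X_m,\ldots,X_{m+K-1}$. By
Lemma~\ref{lem:free}, $G_m-W_m$ is an affine function of the $\hat Z_{t,k}$.
Its constant term and the sum of the absolute values of its coefficients are
bounded uniformly in $m$. Also, $\operatorname{Cov}(W_m,\hat Z_{t,k})$ is
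either $0$ or $\operatorname{Cov}(\xi_0,\hat Z_{0,k})$. It follows that $G_m$
is Gaussian with mean $-\mu\beta m+O(1)$ and variance $\sigma^2m+O(1)$. Hence
\begin{equation}\label{eq:mgf}
\log\E e^{\theta G_m}=\tfrac12\sigma^2\theta(\theta-\theta^*)\,m+O(1)
\qquad\text{as }m\to\infty .
\end{equation}

Let $\theta<\theta^*$. Proposition~\ref{prop:comp}(i) and~\eqref{eq:mgf} with
$G_m=X_m$ give
\[
\E e^{\theta\hat Q_0}\le\sum_{m\ge0}\E e^{\theta X_m}<\infty .
\]

For the converse, take $G_m=\sum_iw_{m,i}X_{m+i}$ from
Proposition~\ref{prop:comp}(iii). Then $G_m\le\hat Q_0$ and $G_m\to-\infty$
almost surely. If $\E e^{\theta^*\hat Q_0}$ were finite, dominated convergence
would give $\E e^{\theta^*G_m}\to0$, contradicting~\eqref{eq:mgf}. Since
$\hat Q_0\ge0$, we conclude that $\E e^{\theta\hat Q_0}=\infty$ for all
$\theta\ge\theta^*$. \qed

\section{Proof of Theorem~\ref{thm:pre}}\label{sec:thm3}

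For $\theta\ge\theta^*$, Theorems~\ref{thm:conv} and~\ref{thm:exp} and Fatou's
lemma give $\E e^{\theta\hat Q^n_0}\to\infty$. Now fix
$0<\theta<\gamma<\theta^*$ and define $r$ by $1/r=1/\theta-1/\gamma$. We again
omit the superscript $n$. By Proposition~\ref{prop:comp}(i), H\"older's
inequality and the stationarity of $U$,
\begin{equation}\label{eq:holder}
\E e^{\theta\hat Q_0}\le\sum_{m\ge0}\E e^{\theta X_m}
\le\big(\E e^{2r|U_0|}\big)^{\theta/r}
\sum_{m\ge0}\big(\E e^{\gamma W_m}\big)^{\theta/\gamma}.
\end{equation}
Jensen's inequality gives
$\E e^{2r|U_0|}\le\max_k\E e^{2rh|\hat Z_{0,k}|}$. This stays bounded as
$n\to\infty$, by~\eqref{eq:Aexp} and Hoeffding's bound
$\E[e^{u|\hat J_{0,k}|}\mid\cF_{-1},A_0]\le2e^{u^2/8}$ for a binomial variable
with at most $n$ trials.

It remains to bound the series. Put
$\alpha_n=\log\sup_a\E_ae^{\gamma\hat A_1}$. By~\eqref{eq:A0} and the uniform
integrability supplied by~\eqref{eq:Aexp}, $\alpha_n\to\mu c_a^2\gamma^2/2$.
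Let $\Lambda(s)=\log\E e^{sS}$, let $s_n>0$ solve
$\Lambda(s_n)=\gamma/\sqrt n$, and put $\kappa_n=n(\mu\Lambda(s_n)-s_n)$. Then
$\kappa_n\ge0$ by Jensen's inequality. The expansion
$\Lambda(s)=s/\mu+\sigma_s^2s^2/2+o(s^2)$ gives
$\kappa_n\to\mu c_s^2\gamma^2/2$. By Proposition~\ref{prop:dyn}, the variables
\[
\zeta_t=\gamma\hat A_t-\alpha_n+s_n\vct K\cdot\vct J_t-\Lambda(s_n)N_t
\]
satisfy $\E[e^{\zeta_t}\mid\cF_{t-1}]\le1$. Since
$\gamma\mu\vct K\cdot\hat{\vct J}_t=\Lambda(s_n)(\mu\vct K\cdot\vct J_t-N_t)$,
\[
\gamma\xi_t=\zeta_t+\alpha_n-\gamma\mu\beta_n+\kappa_n\vct K\cdot\vct J_t/n .
\]
The services that begin in $(-m,0]$ are carried out by $n$ servers within
$(-m,K]$. Their total length $\sum_{t=-m+1}^0\vct K\cdot\vct J_t$ is therefore
at most $n(m+K)$. Summing the last display over $t$ and conditioning
successively, we obtain
\[
\log\E e^{\gamma W_m}\le K\kappa_n+(\alpha_n+\kappa_n-\gamma\mu\beta_n)\,m .
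\]
The coefficient of $m$ tends to $\frac12\sigma^2\gamma(\gamma-\theta^*)<0$. The
right side of~\eqref{eq:holder} is thus bounded as $n\to\infty$. \qed

\section{Conclusions}

The steady-state theorems of~\cite{GM08} follow from the single
equation~\eqref{eq:bellman}, which holds both for finite $n$ and in the limit.
Apart from the comparison in Proposition~\ref{prop:comp}, convergence requires
Doob's inequality and the central limit theorem, and the critical exponent
requires the variance of a Gaussian sum. The lattice assumption makes the
recursion discrete, and the finite support reduces Lemma~\ref{lem:free} to a
fact about one polynomial. Reed's equation is monotone and convex for every
service distribution, so the comparison may be useful more widely, but we have
not pursued this here.

\end{document}
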